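\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsfonts,amsmath}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\A}{{\mathbf A}}
\newcommand{\Proj}{{\mathbf P}}
\newcommand{\ZZ}{{\mathcal Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Dens}[1]{\textup{(D$_{#1}$)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title[Diophantine Subrings of Function Fields over $\C$]
{Diophantine Subrings of Function Fields of Varieties over $\C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $K$ be the function field of a complex variety. We prove that a
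  diophantine set over $K$ is either a countable union of algebraic
  families of bounded dimension, or contains the values of a
  non-constant map on a rationally connected variety with dense
  $K$-points. It follows that $\C$ and $K$ are the only diophantine
  $\C$-subalgebras of $K$, unless the rational points of some smooth
  projective rationally connected variety over $K(x)$ form a nonempty
  set that is not Zariski dense. In the other direction, if $\C(t_1)$ is
  not diophantine over $\C(t_1,t_2)$, then all conic bundles over
  rational surfaces are unirational.
\end{abstract}

\maketitle

\section{Introduction}
Since Matijasevi\v{c} \cite{Mat70} gave a negative answer to Hilbert's
Tenth Problem, two questions have been asked about other rings: whether
the solvability of polynomial equations is decidable, and which sets
such equations define. For $\Q$ both were answered this year. The
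problem is undecidable \cite{Ope26}, and $\Z$ is diophantine over $\Q$
\cite{BB26}. Similarly, $\F_q[t]$ is diophantine over $\F_q(t)$
\cite{PV26,Feh26}. Less is known for function fields over $\C$. In
dimension at least two, undecidability is due to Kim and Roush
\cite{KR92} for $\C(t_1,t_2)$ and to Eisentr\"ager \cite{Eis04} in
general. These proofs build a model of the integers on a pair of
elliptic curves. Unlike the proofs over real or $p$-adic constants
\cite{Den78,KR95,MB05}, they give no diophantine test for the order of
vanishing of a function. In dimension one, Koll\'ar \cite{Kol08} showed
that a diophantine set is either very small or very large. He deduced
that neither $\C[t]$ nor any field strictly between $\C$ and $\C(t)$ is
diophantine over $\C(t)$; see also \cite{GPP22}. His method deforms
curves, and does not apply to $\C(t_1,t_2)$.

In this paper we ask which subrings are diophantine in higher dimension.
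We show that the answer is governed by the unirationality problem for
rationally connected varieties. For the plane we prove the following.

\begin{theorem}\label{plane}
  Let $K=\C(t_1,t_2)$.
  \begin{enumerate}
  \item If $\C(t_1)$, or $\C[t_1,t_2]$, or the valuation ring of some
    prime divisor is diophantine over $K$, then there is a smooth
    projective rationally connected $K$-variety whose set of $K$-points
    is nonempty and not Zariski dense. In particular, this variety is
    not unirational over $K$.
  \item If $\C(t_1)$ is not diophantine over $K$, then every conic
    bundle over a complex rational surface is unirational.
  \end{enumerate}
\end{theorem}

So either answer to the question whether $\C(t_1)$ is diophantine over
$\C(t_1,t_2)$ settles an old problem of birational geometry.

Part (1) comes from the following unconditional structure theorem, a
form of Koll\'ar's dichotomy that holds in every dimension. From now on
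$k$ is an uncountable algebraically closed field of characteristic zero,
and $K$ is the function field of a smooth projective $k$-variety $V$ of
dimension $n\geq1$. Families of points are defined in
Section~\ref{families}.

\begin{theorem}\label{structure}
  Let $X$ be an affine $K$-scheme of finite type and dimension $d$, let
  $f:X\to\A^m_K$ be a morphism, and let $D=f(X(K))$. Suppose that one of
  the following holds.
  \begin{enumerate}
  \item $D$ contains a $k$-vector subspace of $K^m$ of dimension $d+1$.
  \item $D$ is not a countable union of families of dimension $\leq d$.
  \end{enumerate}
  Then $X$ has a rationally connected closed subvariety $Y$ such that
  $Y(K)$ is Zariski dense in $Y$ and $f$ is not constant on $Y$. In case
  \textup{(1)} with $m=1$, we can also arrange that $1/f$ is regular and
  vanishes at a $K$-point of a smooth projective model of $Y$.
\end{theorem}

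One consequence, again unconditional, is that no valuation ring of $K/k$
can be defined by combining points on elliptic curves with a local
obstruction at that valuation (Corollary~\ref{local}).

For a field $F$ of characteristic zero, consider the statement
\begin{quote}
  \Dens{F}\quad If a smooth projective rationally connected $F$-variety
  has an $F$-point, then its $F$-points are Zariski dense.
\end{quote}
It is true when $F$ is a local field or the function field of a complex
curve \cite[IV.6.10]{Kol96}, and its conclusion holds for smooth cubic
hypersurfaces of dimension at least two \cite{Kol02}. As far as we know
it is open for function fields of complex surfaces. (The preprint
\cite{Mag26} claims that rational connectedness implies unirationality
in characteristic zero. We have not checked it and do not use it.) In
Section~\ref{generalization} we prove:

\begin{theorem}\label{general}
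  Assume \Dens{K(x)}, where $x$ is a new variable.
  \begin{enumerate}
  \item A diophantine subset of $K^m$ is either a countable union of
    families of bounded dimension, or contains $g(c)$ for all but
    finitely many $c\in K$, for some $g\in K(x)^m\setminus K^m$.
  \item The diophantine $k$-subalgebras of $K$ are exactly $k$ and $K$.
  \item No valuation ring of $K$ other than $K$ is diophantine. Neither
    is the graph of a nonzero $k$-derivation of $K$, nor that of a
    $k$-endomorphism of $K$ other than the identity.
  \end{enumerate}
\end{theorem}

These results fall short of a complete answer. Theorem~\ref{general} is
conditional, and we do not decide whether $\C(t_1)$ is diophantine over
$\C(t_1,t_2)$. By Theorem~\ref{plane}(2), the hypothesis of
Theorem~\ref{general} cannot be removed without proving that all conic
bundles over $\Proj^2$ are unirational. Nor do we settle the main open
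problem in this area, Hilbert's Tenth Problem for $\C(t)$.

To prove Theorem~\ref{structure} we produce a family of $K$-points of
$X$ with more than $d$ parameters, and shrink it until its Zariski
closure is rationally connected. The use of algebraic families of
solutions follows Koll\'ar \cite{Kol08}. The shrinking rests on Mori's
bend-and-break, which was applied to sections over curves in a similar
way by Graber, Harris, Mazur and Starr \cite{GHMS05}. We then use a conic
with a local obstruction, of the kind that appears in \cite{KR92,Eis04},
to force rational points towards the pole of $f$. The uncountability of
$k$ enters in Proposition~\ref{bigfamily} and Lemma~\ref{rigid}.
Characteristic zero is needed for resolution of singularities and for
Theorem~\ref{MRC}.

\section{Families of points}\label{families}
Varieties are assumed to be integral, and subvarieties are locally
closed. We call a variety over a field $F$ {\em rationally connected} if
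it is geometrically integral and a smooth projective model of it is
rationally connected over $\overline F$.

\begin{definition}
  1. A subset of $K^m$ is {\em diophantine over $K$} if it has the form
  $f(X(K))$, with $X$ an affine $K$-scheme of finite type and
  $f:X\to\A^m_K$ a morphism.\\
  2. A {\em family of $K$-points} of $X$ consists of a $k$-variety $T$
  and a rational map $\sigma:T_K\dashrightarrow X$ over $K$ which is
  defined at every point of $T(k)$. Its {\em dimension} is $\dim T$. We
  also call the set $\sigma(T(k))\subseteq X(K)$ a family.
\end{definition}

Since $K$ is not algebraically closed, a system of equations is
equivalent to a single one, so the first notion is the usual one.
Arbitrary coefficients from $K$ are allowed.

A proper closed subset of $T_K$ meets $T(k)$ in a proper closed subset
of $T(k)$, as one sees by expanding its equations in a $k$-basis of $K$.
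In particular $T(k)$ is dense in $T_K$. So the Zariski closure of a
family is dominated by $T_K$, and is therefore geometrically integral. A
family can be restricted to any subvariety of $T$.

\begin{prop}\label{bigfamily}
  Let $D=f(X(K))\subseteq K^m$ be diophantine, and let $W\subseteq K^m$
  be a finite-dimensional $k$-subspace, regarded as an affine space
  over~$k$.
  \begin{enumerate}
  \item $D\cap W$ is a countable union of constructible subsets of $W$.
  \item If $W\subseteq D$, there are a family $(T,\sigma)$ of $K$-points
    of $X$ with $\dim T=\dim W$ and a $k$-morphism $w:T\to W$ with
    finite fibers, such that $f(\sigma(\tau))=w(\tau)$ for all
    $\tau\in T(k)$.
  \item If $D$ is not a countable union of families of dimension
    $\leq d$, there is a family $(T,\sigma)$ of $K$-points of $X$ with
    $\dim T>d$ such that $f\circ\sigma$ has finite fibers on $T(k)$.
  \end{enumerate}
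\end{prop}
\begin{proof}
  Embed $X$ in $\A^s_K$. Write the coordinate ring of a nonempty affine
  open subset of $V$ as an increasing union of finite-dimensional
  $k$-subspaces $L_j$. Let $S_j$ be the set of
  $a=(a_0,\dots,a_s)\in L_j^{s+1}$ such that $a_0\neq0$ and
  \[
  \sigma(a):=(a_1/a_0,\dots,a_s/a_0)\in X(K).
  \]
  Clearing denominators and expanding in a $k$-basis of $K$ shows that
  $S_j$ is locally closed. The map $\sigma$ defines a family on each
  subvariety of $S_j$, and $X(K)=\bigcup_j\sigma(S_j)$.

  In the same way, $\Gamma_j:=\{(a,w)\in S_j\times W:f(\sigma(a))=w\}$
  is closed in $S_j\times W$. The set $D\cap W$ is the union of the
  projections of the $\Gamma_j$, which proves (1). If $W\subseteq D$,
  then some component of some $\Gamma_j$ dominates $W$, because $k$ is
  uncountable. It has a subvariety $T$ of dimension $\dim W$ that
  dominates $W$. After shrinking $T$ the projection to $W$ has finite
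  fibers. This proves (2).

  For (3), note that $f(\sigma(a))=f(\sigma(a'))$ is a closed
  equivalence relation on $S_j$. Algebraically closed fields eliminate
  imaginaries, so its classes are the fibers of a constructible map.
  Repeating the choice of $T$ above and using noetherian induction on the
  image, we find a constructible subset of $S_j$ that meets each class
  in a finite nonempty set. Decompose these subsets into varieties. Then
  $D$ is a countable union of families $(T,f\circ\sigma)$ with finite
  fibers, and one of them must have dimension greater than $d$.
\end{proof}

\section{A rationally connected subvariety}\label{RC}

\subsection{Families on varieties that are not uniruled}
\begin{lemma}\label{rigid}
  Let $Z$ be a geometrically integral projective $K$-variety of
  dimension $r$ that is not uniruled over $\overline K$. Let
  $\alpha:T_K\dashrightarrow Z$ be a dominant rational map, where $T$ is
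  a $k$-variety. Then $T$ has a subvariety $T'$ with
  $\dim T'\geq\dim T-r$ such that $\alpha$ is defined and constant on
  $T'(k)$.
\end{lemma}
\begin{proof}
  Embed $Z$ in $\Proj^N_K$, and let $\ZZ$ be its closure in
  $\Proj^N\times V$. We regard $\alpha$ as a dominant rational map
  $T\times V\dashrightarrow\ZZ$ over $V$. The non-constant maps from
  $\Proj^1$ to fibers of $\ZZ\to V$ are parametrized by countably many
  varieties. None of these sweeps out a dense subset of $\ZZ$, since
  $Z_{\overline K}$ is not uniruled. As $k$ is uncountable, we can choose
  a $k$-point $(\tau_0,P)$ in the domain of $\alpha$ such that
  $\dim\ZZ_P=r$ and no rational curve in $\ZZ_P$ passes through
  $z:=\alpha(\tau_0,P)$.

  Consider the set of $\tau$ such that $\alpha$ is defined at $(\tau,P)$
  and $\alpha(\tau,P)=z$. Let $T'$ be an irreducible component of it.
  Then $\dim T'\geq\dim T-r$, and the point $\alpha(\tau)\in Z(K)$ is
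  defined for each $\tau\in T'(k)$.

  Suppose that $\alpha(\tau_1)\neq\alpha(\tau_2)$ with
  $\tau_1,\tau_2\in T'(k)$. Choose $Q\in V(k)$ such that
  $\alpha(\tau_1,Q)$ and $\alpha(\tau_2,Q)$ are defined and distinct.
  Take an irreducible curve in $T'$ through $\tau_1,\tau_2$ and one in
  $V$ through $P,Q$. Let $B$ and $C$ be their smooth projective models,
  and let $p\in C$ lie over $P$. The induced rational map
  $\beta:B\times C\dashrightarrow\ZZ$ sends a dense open subset of
  $B\times\{p\}$ to $z$, and it does not factor through $C$. Its
  composite with $\ZZ\to V$ is the morphism $B\times C\to C\to V$. By
  Lemma~\ref{bend} in the appendix, there is a rational curve in $\ZZ_P$
  through $z$. This contradicts the choice of $z$.
\end{proof}

\subsection{Proof of Theorem~\ref{structure}}
By Proposition~\ref{bigfamily} there is a family $(T,\sigma)$ of
$K$-points of $X$ with $\dim T>d$ such that $f\circ\sigma$ has finite
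fibers on $T(k)$. In case (1) we take the family given by part (2) of
that proposition, with its morphism $w:T\to W$.

For a subvariety $S\subseteq T$ let $Y_S\subseteq X$ be the Zariski
closure of $\sigma(S(k))$. Among the subvarieties with
\begin{equation}\label{excess}
  \dim S>\dim Y_S,
\end{equation}
which include $T$, choose one for which $\dim Y_S$ is minimal. Put
$Y:=Y_S$. Then $Y$ is geometrically integral and $Y(K)$ is dense in $Y$.
Since $\dim S>0$ and $f\circ\sigma$ has finite fibers, $f$ is not
constant on $Y$. Two things remain to be shown.

\medskip\noindent
{\bf Claim 1.} The variety $Y$ is rationally connected.\\
{\bf Proof of Claim 1:} Suppose not. By Theorem~\ref{MRC} there is a
dominant rational map $\mu:Y\dashrightarrow Z$ over $K$, with $Z$ as in
Lemma~\ref{rigid} and $r=\dim Z>0$. Let $Y^\circ\subseteq Y$ be a dense
open subset on which $\mu$ is a morphism whose nonempty fibers have
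dimension $\dim Y-r$. After shrinking $S$, which does not change $Y_S$,
we have $\sigma(S(k))\subseteq Y^\circ$. Apply Lemma~\ref{rigid} to
$\mu\circ\sigma$. We get a subvariety $S'\subseteq S$ with
$\dim S'\geq\dim S-r$ such that $\sigma(S'(k))$ lies in one fiber of
$\mu|_{Y^\circ}$. Hence
\[
\dim Y_{S'}\leq\dim Y-r<\dim S-r\leq\dim S'.
\]
So $S'$ satisfies \eqref{excess} and $\dim Y_{S'}<\dim Y$, contrary to
the choice of $S$.

\medskip\noindent
{\bf Claim 2.} Assume (1) and $m=1$. Let $\overline Y$ be a smooth
projective model of $Y$ on which $f$ extends to a morphism
$\overline f:\overline Y\to\Proj^1_K$. Then
$\overline f(y_\infty)=\infty$ for some $y_\infty\in\overline Y(K)$.\\
{\bf Proof of Claim 2:} Shrink $S$ so that $\sigma(S(k))$ lies in a
common dense open subset of $Y$ and $\overline Y$. Let $B$ be the smooth
projective model of a curve in $S$. Since $B_K$ is a smooth curve,
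$\sigma$ extends to a morphism $\gamma:B_K\to\overline Y$. Choose a
$k$-basis $e_0,\dots,e_d$ of $W\subseteq K$, and write
$w|_B=\sum w_ie_i$ with $w_i\in k(B)$. The rational functions
$\overline f\circ\gamma$ and $\sum w_ie_i$ on $B_K$ agree at infinitely
many points, so they are equal.

As $w$ has finite fibers, some $w_i$ is non-constant, and so has a pole
at some $b\in B(k)$. Expand the $w_i$ in a local parameter at $b$ taken
from $k(B)$, and consider the most negative exponent that occurs. Its
coefficient in $\sum w_ie_i$ is a nontrivial $k$-linear combination of
the $e_i$, hence nonzero. So $\overline f\circ\gamma$ has a pole at $b$,
and we can take $y_\infty=\gamma(b)$. \qed

\begin{rem}
  The bound $d+1$ is optimal. Let $C$ be the affine curve $y^N=u^N+1$,
  with $N$ so large that its genus exceeds $h^0(V,\Omega^1_V)$. A
  non-constant $K$-point of $C$ would pull back too many independent
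  regular $1$-forms to $V$, so $C(K)=C(k)$. This gives the well-known
  fact that $k$ is diophantine over $K$. If $e_1,\dots,e_d\in K$ are
  linearly independent over $k$, the function $\sum e_iu_i$ maps
  $C^d(K)$ onto a subspace of dimension $d$. But $C^d$ contains no
  rational curve.
\end{rem}

\subsection{Definitions by local obstructions}
\begin{cor}\label{local}
  Let $v$ be a nontrivial valuation of $K$ that is trivial on $k$, with
  valuation ring $\OO_v$ and henselization $K^h$. Let $f:X\to\A^1_K$ be a
  morphism, with $X$ affine of finite type, such that
  $f(X(K))\supseteq\OO_v$. Then $X$ has a closed subvariety $Y$ such that
  \begin{enumerate}
  \item $Y(K)$ is Zariski dense in $Y$,
  \item every rational map from $Y$ to an abelian variety is constant,
  \item $v(f(y))<0$ for some $y\in Y(K^h)$.
  \end{enumerate}
\end{cor}
\begin{proof}
  The ring $\OO_v$ has infinite dimension over $k$, so
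  Theorem~\ref{structure} gives $Y$ and $y_\infty$. Part (2) holds
  because $Y$ is rationally connected. By the implicit function theorem
  over henselian fields, every $v$-adic neighborhood of the smooth point
  $y_\infty$ in $\overline Y(K^h)$ is Zariski dense. On a small enough
  neighborhood we have $v(1/f)>0$, which gives (3).
\end{proof}

The tests for the order of vanishing in \cite{Den78,KR95,MB05} have a
common shape. Some unknowns are confined to the rational points of
elliptic curves. Once these are fixed, a function of the wrong order is
excluded because the remaining equations have no solution locally at
$v$. By (1) and (2), unknowns of the first kind are constant on $Y$, with
values in $K$. By (3), no formula of this shape defines $\OO_v$ in $K$.

\section{Conics and the proof of Theorem~\ref{plane}}\label{conics}
We would like the point $y$ in Corollary~\ref{local}(3) to be defined
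over $K$. The next lemma obtains an approximation statement of this type
from Zariski density on an auxiliary conic bundle.

\begin{lemma}\label{force}
  Let $F$ be a field of characteristic zero satisfying \Dens{F}. Let
  $v:F^*\twoheadrightarrow\Z$ be a discrete valuation whose residue field
  contains a non-square. Let $U$ be a smooth rationally connected
  quasi-projective $F$-variety, and let $h$ be a regular function on $U$
  that vanishes at a point $y_0\in U(F)$. Then the points $y\in U(F)$
  with $v(h(y))>0$ are Zariski dense in~$U$.
\end{lemma}
\begin{proof}
  Choose $\pi\in F$ with $v(\pi)=1$ and a unit $a$ whose residue is not a
  square. Let $U'\subseteq U\times\A^2$ be given by
  \begin{equation}\label{conic}
    u_1^2-au_2^2=1+h^2/\pi.
  \end{equation}
  Over $\overline F$ this equation takes the form $\xi\eta=1+h^2/\pi$,
  and the right side is a nonzero function. So $U'_{\overline F}$ is
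  integral and birational to $U_{\overline F}\times\A^1$. Hence $U'$ is
  rationally connected. The point $(y_0,1,0)$ is a smooth $F$-point of
  $U'$. Applying \Dens{F} to a smooth projective compactification of the
  smooth locus of $U'$, we see that $U'(F)$ is Zariski dense in $U'$. So
  its image is Zariski dense in $U$.

  Let $(y,u_1,u_2)\in U'(F)$. By the choice of $a$, the left side of
  \eqref{conic} is zero or has even valuation. If $v(h(y))\leq0$, the
  right side has the odd valuation $2v(h(y))-1$. Hence $v(h(y))>0$.
\end{proof}

\begin{theorem}\label{unbounded}
  Assume $n\geq2$ and \Dens{K}. Let $v$ be the valuation of a prime
  divisor on a normal model of $K$. If a diophantine set $D\subseteq K$
  contains $k$-subspaces of arbitrarily large dimension, then $v$ is not
  bounded below on~$D$.
\end{theorem}
\begin{proof}
  Write $D=f(X(K))$, and take $Y$, $\overline Y$ and $y_\infty$ from
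  Theorem~\ref{structure}. The residue field of $v$ is the function field
  of a variety of positive dimension, so it contains a non-square. Let
  $\pi$ be a uniformizer and $N$ a positive integer. Apply
  Lemma~\ref{force} to $h=1/(\pi^Nf)$ on an open neighborhood of
  $y_\infty$ in $\overline Y$. The resulting points are Zariski dense, so
  one of them lies in a common open subset of $Y$ and $\overline Y$. This
  point $y\in Y(K)$ satisfies $f(y)\in D$ and $v(f(y))<-N$.
\end{proof}

For the other direction we combine the Tsen-Lang Theorem with Enriques'
classical observation that a conic bundle with a rational multisection
is unirational. The argument works for quadrics of any dimension.

\begin{prop}\label{converse}
  Let $F=k(t_1,\dots,t_r)$ with $r\geq1$, and suppose that $F$ is not
  diophantine over $F(t)$. Let $Q$ be a smooth projective quadric over
  $F(x)$ given by a form in $N>2^r$ variables. Then the function field of
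  $Q$ is contained in a finitely generated purely transcendental
  extension of $F$.
\end{prop}
\begin{proof}
  We may assume that $Q$ is given by $\sum a_i(x)u_i^2=0$ with nonzero
  $a_i\in F[x]$. Let $D$ be the set of $c\in F(t)$ for which the system
  \[
  \sum_{i=1}^N a_i(c)u_i^2=0,\qquad \sum_{i=1}^N u_iu_i'=1
  \]
  has a solution $u_i,u_i'\in F(t)$. This set is diophantine, and it
  contains $F$ by Theorem~\ref{Tsen-Lang}. So there is an element
  $c\in D\setminus F$. Then $c$ is transcendental over $F$, and
  $x\mapsto c$ embeds $F(x)$ into $F(t)$. After this base change $Q$ is a
  smooth quadric of positive dimension with a rational point. Its
  function field is therefore purely transcendental over $F(t)$, and it
  contains the function field of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{plane}]
  Each ring in (1) has infinite dimension over $\C$ and lies in the
  valuation ring of a prime divisor. For the first two we can take the
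  divisor $t_2=0$. If one of them is diophantine, then \Dens{K} fails by
  Theorem~\ref{unbounded}. This proves (1). Part (2) is
  Proposition~\ref{converse} with $r=1$ and $N=3$, applied to the generic
  fiber of the conic bundle.
\end{proof}

\section{Diophantine subalgebras of function fields of any dimension}
\label{generalization}
A proper subalgebra of $K$ need not lie in the valuation ring of a prime
divisor. To treat all subalgebras we apply Lemma~\ref{force} over $K(x)$,
which gives rational curves in place of rational points.

\begin{prop}\label{curve}
  Assume \Dens{K(x)}. Let $D=f(X(K))\subseteq K^m$ satisfy condition
  \textup{(1)} or \textup{(2)} of Theorem~\ref{structure}. Then there is
  $g\in K(x)^m\setminus K^m$ such that $g(c)\in D$ for all but finitely
  many $c\in K$. In case \textup{(1)} with $m=1$, we can choose $g$ with a
  pole at $x=0$.
\end{prop}
\begin{proof}
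  Let $Y$ be given by Theorem~\ref{structure}. Let $\overline Y$ be a
  smooth projective model of $Y$, and let $Y^\circ$ be a common dense open
  subset of $Y$ and $\overline Y$. In case (1) with $m=1$, take the model
  of Claim~2 and put $y_0=y_\infty$ and $h=1/f$. Otherwise choose
  $y_0\in Y^\circ(K)$ and a coordinate $f_i$ of $f$ that is not constant
  on $Y$, and put $h=f_i-f_i(y_0)$. In both cases $h$ is a nonzero regular
  function on an open neighborhood $U$ of $y_0$ in $\overline Y$, and
  $h(y_0)=0$.

  Apply Lemma~\ref{force} to $U_{K(x)}$ and the order of vanishing at
  $x=0$. The residue field is $K$, which contains a non-square. We get a
  $K(x)$-point $\varphi$ of $U\cap Y^\circ$ such that $h(\varphi)$ is
  nonzero and vanishes at $x=0$. Put $g=f(\varphi)$. Then $g\notin K^m$,
  and if $h=1/f$ then $g$ has a pole at $0$. For all but finitely many
  $c\in K$ the point $\varphi(c)\in X(K)$ is defined, and
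  $g(c)=f(\varphi(c))\in D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
  Part (1) is contained in Proposition~\ref{curve}.

  For (2), the field $k$ is diophantine by the remark in
  Section~\ref{RC}. A diophantine $k$-subalgebra $R\neq k$ contains a
  transcendental element, so it has infinite dimension over $k$. By
  Proposition~\ref{curve} and Lemma~\ref{subring} we have $R=K$.

  For (3), let $\OO\neq K$ be a diophantine valuation ring of $K$. By (2)
  it does not contain $k$. So $\OO\cap k$ is a proper valuation ring of
  $k$, and hence it is uncountable with infinite complement in $k$. But
  by Proposition~\ref{bigfamily}(1) it is countable or cofinite.

  Finally let $\delta$ be a nonzero $k$-derivation, or a $k$-endomorphism
  other than the identity. Its graph $\Gamma\subseteq K^2$ is a
  $k$-subspace of infinite dimension. For a suitable $\theta\in K$ the
  vectors $(1,\delta1)$ and $(\theta,\delta\theta)$ are linearly
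  independent over $K$, so $\Gamma$ is Zariski dense in $\A^2_K$. Suppose
  that $\Gamma$ is diophantine. Proposition~\ref{curve} gives
  $g_1,g_2\in K(x)$, not both in $K$, with $g_2(c)=\delta(g_1(c))$ for
  all but finitely many $c$. Then $g_1\notin K$. Let $g_1^\delta$ be the
  image of $g_1$ under the coefficientwise extension of $\delta$ to
  $K(x)$. In the two cases we have, for all but finitely many $c$,
  \[
  g_2(c)=g_1^\delta(c)+g_1'(c)\,\delta c
  \qquad\text{or}\qquad
  g_2(c)=g_1^\delta(\delta c).
  \]
  Either equation is a nontrivial algebraic relation between $c$ and
  $\delta c$, contrary to the density of $\Gamma$.
\end{proof}

\section{Appendix}
We collect here the general results that were used above.

\begin{theorem}\label{MRC}
  Let $Y$ be a geometrically integral variety over a field $F$ of
  characteristic zero. If $Y$ is not rationally connected, there is a
  dominant rational map $Y\dashrightarrow Z$ over $F$, where $Z$ is a
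  geometrically integral projective variety of positive dimension that is
  not uniruled over $\overline F$.
\end{theorem}
\begin{proof}
  Take the maximal rationally connected fibration of a smooth projective
  model of $Y$. It was constructed by Campana and by Koll\'ar, Miyaoka and
  Mori, and it is defined over $F$; see \cite[IV.5]{Kol96}. Its base is
  not uniruled by \cite[Corollary 1.4]{GHS03}.
\end{proof}

The next lemma is a standard form of Mori's bend-and-break.

\begin{lemma}\label{bend}
  Let $B,C$ be smooth projective curves over $k$, let $\pi:\ZZ\to V$ be a
  morphism of projective $k$-varieties, and let
  $\beta:B\times C\dashrightarrow\ZZ$ be a rational map such that
  $\pi\circ\beta$ is a morphism. Suppose that for some $p\in C(k)$ the map
  $\beta$ is defined on a dense open subset of $B\times\{p\}$ and sends it
  to a point $z$. If $\beta$ does not factor through the projection to
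  $C$, then the fiber of $\pi$ through $z$ contains a rational curve
  through $z$.
\end{lemma}
\begin{proof}
  Suppose first that $\beta$ is defined on all of $B\times\{p\}$. Then it
  is defined on $B\times C^\circ$ for an open neighborhood $C^\circ$ of
  $p$. The pullback of an ample line bundle has degree zero on
  $B\times\{p\}$, hence on every $B\times\{q\}$ with $q\in C^\circ$. So
  $\beta$ factors through $C$, which was excluded.

  Thus $\beta$ is undefined at some point $(b,p)$. Resolve it by blowing
  up points. The fiber over $(b,p)$ is a connected union of rational
  curves. It is not mapped to a point, since otherwise $\beta$ would be
  defined at $(b,p)$. It meets the strict transform of $B\times\{p\}$, so
  its image contains $z$. This image lies in one fiber of $\pi$, because
  $\pi\circ\beta$ is defined at $(b,p)$.
\end{proof}

\begin{theorem}[Tsen-Lang Theorem]\label{Tsen-Lang}
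  Over a field of transcendence degree $r$ over an algebraically closed
  field, every quadratic form in more than $2^r$ variables has a
  nontrivial zero.
\end{theorem}
\begin{proof}
  See \cite{Lan52}.
\end{proof}

For subfields, statements like the following appear in
\cite{Kol08,Feh10}.

\begin{lemma}\label{subring}
  Let $g\in K(x)$ have a pole at $0$. If a $k$-subalgebra $R\subseteq K$
  contains $g(c)$ for all but finitely many $c\in K$, then $R=K$.
\end{lemma}
\begin{proof}
  Write $g=x^{-e}P/Q$ with $e\geq1$, $P,Q\in K[x]$ and $P(0)Q(0)\neq0$.
  Let $v$ be any nontrivial valuation of $K$. If $c\neq0$ and $v(c)$ is
  large enough, then
  \[
  v(g(c))=v(P(0)/Q(0))-e\,v(c)<0.
  \]
  There are infinitely many such $c$. So no proper valuation ring of $K$
  contains $R$, and $K$ is integral over $R$. Hence $R$ is a field and
  $K/R$ is algebraic.

  Suppose that $R\neq K$. Choose an $R$-embedding
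  $\iota:K\to\overline K$ and $\theta\in K$ with $\iota\theta\neq\theta$.
  Then $g(c)=g^\iota(\iota c)$ for all but finitely many $c\in K$. The
  pairs $(c,\iota c)$ with $c\in k+k\theta$ are Zariski dense in
  $\A^2_{\overline K}$. So $g(x)=g^\iota(y)$ as rational functions of two
  variables, which is impossible because $g$ is not constant.
\end{proof}

\begin{thebibliography}{GHMS05}

\bibitem[BB26]{BB26}
M.~Bhargava and A.~Burungale, \emph{A Diophantine definition of $\Z$ in
$\Q$}, arXiv:2611.16130.

\bibitem[Den78]{Den78}
J.~Denef, \emph{The Diophantine problem for polynomial rings and fields
of rational functions}, Trans. Amer. Math. Soc. \textbf{242} (1978),
391--399.

\bibitem[Eis04]{Eis04}
K.~Eisentr\"ager, \emph{Hilbert's Tenth Problem for function fields of
varieties over $\C$}, Int. Math. Res. Not. (2004), no.~59, 3191--3205;
arXiv:math/0609540.

\bibitem[Feh10]{Feh10}
A.~Fehm, \emph{Subfields of ample fields. Rational maps and
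definability}, J. Algebra \textbf{323} (2010), 1738--1744.

\bibitem[Feh26]{Feh26}
A.~Fehm, \emph{Existential definability in $\F_p(t)$}, arXiv:2612.11560.

\bibitem[GPP22]{GPP22}
N.~Garcia-Fritz, H.~Pasten and T.~Pheidas, \emph{Non-Diophantine sets in
rings of functions}, arXiv:2210.10556.

\bibitem[GHMS05]{GHMS05}
T.~Graber, J.~Harris, B.~Mazur and J.~Starr, \emph{Rational connectivity
and sections of families over curves}, Ann. Sci. \'Ecole Norm. Sup.
\textbf{38} (2005), 671--692.

\bibitem[GHS03]{GHS03}
T.~Graber, J.~Harris and J.~Starr, \emph{Families of rationally connected
varieties}, J. Amer. Math. Soc. \textbf{16} (2003), 57--67.

\bibitem[KR92]{KR92}
K.~H. Kim and F.~W. Roush, \emph{Diophantine undecidability of
$\C(t_1,t_2)$}, J. Algebra \textbf{150} (1992), 35--44.

\bibitem[KR95]{KR95}
K.~H. Kim and F.~W. Roush, \emph{Diophantine unsolvability over $p$-adic
function fields}, J. Algebra \textbf{176} (1995), 83--110.

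\bibitem[Kol96]{Kol96}
J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer,
1996.

\bibitem[Kol02]{Kol02}
J.~Koll\'ar, \emph{Unirationality of cubic hypersurfaces}, J. Inst. Math.
Jussieu \textbf{1} (2002), 467--476.

\bibitem[Kol08]{Kol08}
J.~Koll\'ar, \emph{Diophantine subsets of function fields of curves},
Algebra Number Theory \textbf{2} (2008), 299--311; arXiv:0708.3451.

\bibitem[Lan52]{Lan52}
S.~Lang, \emph{On quasi algebraic closure}, Ann. of Math. \textbf{55}
(1952), 373--390.

\bibitem[Mag26]{Mag26}
S.~Maguire, \emph{Unirationality is the same thing as rational
connectedness in characteristic zero}, arXiv:2608.03255.

\bibitem[Mat70]{Mat70}
Yu.~V. Matijasevi\v{c}, \emph{The Diophantineness of enumerable sets},
Dokl. Akad. Nauk SSSR \textbf{191} (1970), 279--282.

\bibitem[MB05]{MB05}
L.~Moret-Bailly, \emph{Elliptic curves and Hilbert's tenth problem for
algebraic function fields over real and $p$-adic fields}, J. Reine Angew.
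Math. \textbf{587} (2005), 77--143.

\bibitem[Ope26]{Ope26}
OpenAI, \emph{Hilbert's tenth problem over the rational numbers},
preprint, 2026, \texttt{github.com/openai/math}.

\bibitem[PV26]{PV26}
H.~Pasten and X.~Vidaux, \emph{Diophantine sets over global function
fields}, arXiv:2611.31218.

\end{thebibliography}
\end{document}
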